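\documentclass[a4paper,oneside,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Genus gaps and symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first gap in the set of geometric genera of curves on the symmetric products of a very general curve of large genus $g$. For $2\le k\le g/25$, the smallest genus of a curve on the $k$-th symmetric product is $g$. The next one is $(g-2)(5g-4)/8$ if $g$ is even, and $(g-1)(5g-3)/8-1$ if $g$ is odd. It is attained by symmetrizing the off-diagonal part of the fibre product of a pencil of minimal degree with itself.
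\end{abstract}

\maketitle

Which integers occur as geometric genera of curves on a given projective variety? For a very general surface in $\PP^3$ the smallest genus was predicted by Harris and found by Xu \cite{Xu}, and the gaps above the smallest genus are studied in \cite{CFZ}. In this paper we find the first gap for the symmetric products
\[
C_k=C^k/\mathfrak{S}_k
\]
of a very general complex curve $C$ of genus $g$.

The gonality of $C$ is $d=\lfloor (g+3)/2\rfloor$, and for $k<d$ the Abel--Jacobi map embeds $C_k$ in the Jacobian $\Jac(C)$. Since the Jacobian is simple, every curve on $C_k$ has genus at least $g$, and copies of $C$ attain this value. The curves of genus $g$ on $\Jac(C)$ were determined by Bardelli and Pirola \cite{BP}. Marcucci \cite{Ma}, proving a conjecture of Naranjo and Pirola \cite{NP}, showed for $g\geq 4$ that all other curves have genus at least $2g-2$. This leaves the problem of finding the genus which actually comes next.

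A candidate is provided by fibre products. Given a map $u:C\to\PP^1$, let $T_u$ be the closure of the complement of the diagonal in $C\times_{\PP^1}C$, and let $Z_u$ be its quotient by the exchange of factors:
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
C\ar[dr]_{u}&T_u\ar@<-.45ex>[l]\ar@<.45ex>[l]\ar[d]\ar[r]^-{2:1}&Z_u\subset C_2\ar[dl]\\
&\PP^1&
}}
\end{equation}
We call $Z_u$ the \emph{curve of pairs} of $u$. When $u$ has degree $d$, the least possible genus of $Z_u$ is
\begin{equation}\label{gamma}
\gamma(g)=\begin{cases}
\tfrac18(g-2)(5g-4)&\text{if $g$ is even},\\[3pt]
\tfrac18(g-1)(5g-3)-1&\text{if $g$ is odd}.
\end{cases}
\end{equation}
Writing $g(Z)$ for the geometric genus of an irreducible curve $Z$, our result for the symmetric square is as follows (see Propositions \ref{pairsbound}, \ref{pairsexist} and Section \ref{square}).

\begin{theorem}\label{thm2}
Let $C$ be a very general curve of genus $g\ge 60$, and let $Z\subset C_2$ be an irreducible curve other than the diagonal and the curves $p+C$. Then $g(Z)\ge\gamma(g)$. Equality holds if and only if $Z=Z_u$ for a map $u:C\to\PP^1$ of degree $d$, where
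\begin{itemize}
\item if $g$ is even, $u$ is arbitrary;
\item if $g$ is odd, some fibre of $u$ contains two ramification points.
\end{itemize}
In both cases such maps exist.
\end{theorem}

One might expect curves of smaller genus to appear as $k$ grows. We show that none appears until $k$ is a definite fraction of $g$ (see Proposition \ref{highgenus} and Section \ref{jacobians}).

\begin{theorem}\label{thmk}
Let $C$ be a very general curve of genus $g\ge 10^4$, let $2\le k\le g/25$, and let $Z\subset C_k$ be an irreducible curve. Then either
\begin{itemize}
\item $Z=\{mx+E\ |\ x\in C\}$ for some $m\geq 1$ and a fixed effective divisor $E$, so that $g(Z)=g$; or
\item $g(Z)\ge\gamma(g)$.
\end{itemize}
The value $\gamma(g)$ is attained for every such $k$, and each curve attaining it is birational to one of the curves $Z_u$ in Theorem \ref{thm2}.
\end{theorem}

A linear restriction on $k$ is necessary, because $C_d$ contains rational curves. We have not optimized the constants, and we do not determine the first gap for $g/25<k<d$ or for the whole Jacobian.

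The proof has three steps. First, we deform $C$ by Schiffer variations and bound the genus of $Z$ from below in terms of the number $a$ of divisors of $Z$ through a general point of $C$. This follows the variational method of Clemens, Ein, Voisin and Xu \cite{Cl,Ein,Vo,Xu}, and the differentials it produces are akin to the adjoint forms of Collino and Pirola \cite{CP}. Second, we control the contribution of the diagonal by a rank four bundle on a K3 surface, using the techniques of Lazarsfeld and Mukai \cite{La,Mu}. Third, we show that $a$ is large unless $Z$ comes from a pencil. For $k=2$ this follows from Brill--Noether theory. For $k\ge3$ the residue theorem gives a Cayley--Bacharach relation among the divisors through a general point, and an exchange argument turns it into a special divisor which cannot exist if $a$ is small.

The closest earlier work of which we know concerns degrees and gonalities. Lazarsfeld and Martin \cite{LM2} showed that the curves $T_u$ of gonal pencils are the self-correspondences of $C$ of least degree. In \cite{LM1} they estimated the least genus of a curve covering two independent very general curves, with an upper bound given by a fibre product. Bastianelli \cite{Ba} used Cayley--Bacharach conditions on secant spaces of the canonical curve to bound the gonality of moving curves on $C_2$. When $u$ has degree four, $Z_u$ is the sixfold cover in Recillas' trigonal construction \cite{Re}, which is described through the diagram \eqref{diagram} in \cite{BS}.

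Section \ref{background} collects what we need about symmetric products and very general curves, Section \ref{pairs} treats the curves of pairs, and Section \ref{deform} contains the two general inequalities. We study the symmetric square in Section \ref{square} and the higher symmetric products in Section \ref{higher}. In Section \ref{jacobians} we finish the proof of Theorem \ref{thmk} and give its consequences for Jacobians and function fields.

\section{Symmetric products and very general curves}\label{background}

All varieties are defined over $\C$, and $K$ denotes the canonical bundle of $C$. We regard the points of $C$ as vectors in $H^0(C,K)^*$, well defined up to scale, and speak of linear relations among them in this sense. By Riemann--Roch, the relations among the points of a finite set $W\subset C$ form a space of dimension $h^0(W)-1$, and the span of $W$ has dimension $g-h^1(W)$.

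\subsection{Families of divisors}
For $p\in C$ let $X_p=p+C_{k-1}\subset C_k$. We write $\xi$ for its numerical class, which is ample, and $2\delta$ for the class of the locus of non-reduced divisors. If $V$ is a vector bundle on $C$, let $V^{[k]}$ be the bundle on $C_k$ with fibre $H^0(V|_D)$ at $D$. Then (see \cite[Chapters VII--VIII]{ACGH})
\begin{equation}\label{classes}
\det V^{[k]}\equiv(\deg V)\,\xi-(\operatorname{rk}V)\,\delta,\qquad K_{C_k}\equiv(2g-2)\,\xi-\delta .
\end{equation}

Let $Z$ be a smooth connected projective curve. A map $f:Z\to C_k$, $z\mapsto D_z$, is determined by its \emph{incidence divisor} $\Gamma\subset Z\times C$, whose fibre over $z$ is $D_z$.

\begin{definition}
The map $f$ is a \emph{moving family} if the general $D_z$ is reduced and no point of $C$ lies in every $D_z$. Equivalently, $\Gamma$ is reduced and all its components dominate $C$. A moving family is \emph{transitive} if $\Gamma$ is irreducible.
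\end{definition}

For a moving family we write $\delta\cdot Z=\deg f^*\delta$ and
\[
a=\deg f^*\xi=\deg(\Gamma\to C).
\]

\subsection{Very general curves}
We call $C$ \emph{very general} if its moduli point lies on no proper subvariety of $\CM_g$ defined over $\Qbar$. Such points are all conjugate under $\operatorname{Aut}(\C/\Qbar)$. Hence $C$ has every conjugation invariant property which holds outside a countable union of proper subvarieties of $\CM_g$. From now on $C$ is very general of genus $g\geq 60$.

\begin{lemma}\label{general}
The curve $C$ has the following properties.
\begin{enumerate}
\item Every line bundle $A$ satisfies $h^0(A)h^1(A)\le g$. Thus a linear series of dimension $r$ has degree at least $r+rg/(r+1)$, and a non-zero linear relation among points of $C$ involves at least $d$ points.
\item One has $\operatorname{End}(\Jac(C))=\Z$. Thus every line bundle on $C\times C$ is uniquely of the form $(A\boxtimes B)(-v\Delta)$, where $\Delta$ is the diagonal and $v\in\Z$.
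\item A non-constant map $C\to\PP^1$ has at least $3g$ branch points. For every involution $\iota\neq 1$ of $\PP^1$, the branch locus meets at least $3g-2$ orbits of $\iota$ of length two.
\item Given a map $f:Z\to C_k$ from a smooth projective curve and a first order deformation $C^\epsilon$ of $C$, there is a first order deformation $Z^\epsilon$ of $Z$ such that $f$ extends to a map $Z^\epsilon\to (C^\epsilon)_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the Brill--Noether theorem \cite{GH}, and (2) is proved in \cite{Ko}.

For (3), a cover of $\PP^1$ is defined over the algebraic closure of the field generated by its branch points, so that field has transcendence degree at least $3g-3$. We may place three branch points at $0,1,\infty$, which gives the first claim. For the second, choose the coordinate so that $\iota(t)=-t$ and one of the branch points is $1$.

For (4), spread $(C,Z,f)$ out over a smooth variety defined over $\Qbar$, so that the given triple is a geometric generic fibre. This variety dominates $\CM_g$. By generic smoothness, the Kodaira--Spencer map to $H^1(C,T_C)$ is surjective at the generic point.
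\end{proof}

\section{Fibre products and curves of pairs}\label{pairs}

Let $u:C\to\PP^1$ have degree $e$. For $t\in\PP^1$ put $b_t=e-\#u^{-1}(t)$. Then $\sum b_t=2g-2+2e$, and by Lemma \ref{general}(3)
\begin{equation}\label{excess}
\sum_{b_t>0}(b_t-1)\le\rho:=2e-g-2 .
\end{equation}

\subsection{The genus of a curve of pairs}

\begin{lemma}\label{pairsgenus}
If $Z_u$ is irreducible, then
\[
g(Z_u)=(e-2)g+\binom{e-2}{2}-\sum_t\varepsilon_t,\qquad\text{where}\quad \varepsilon_t\le\binom{b_t}{2}.
\]
One has $\varepsilon_t=0$ if $b_t\le1$. If $b_t=2$, then $\varepsilon_t=1$ when the fibre has two ramification points and $\varepsilon_t=0$ when it has one.
\end{lemma}

\begin{proof}
The cover $Z_u\to\PP^1$ has degree $\binom e2$, and its monodromy is that of $u$ acting on unordered pairs. Fix $t$, put $b=b_t$, and let $n_1,\dots,n_{e-b}$ be the multiplicities in the fibre. The local monodromy has $\sum_i\lfloor n_i/2\rfloor+\sum_{i<j}\gcd(n_i,n_j)$ orbits on pairs. Since $\binom e2=\binom{e-b}2+(e-b)b+\binom b2$, the ramification of the normalization of $Z_u$ over $t$ is $(e-2)b-2\varepsilon_t$, where
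\[
2\varepsilon_t=\binom b2-b+\sum_i\lfloor n_i/2\rfloor+\sum_{i<j}\bigl(\gcd(n_i,n_j)-1\bigr).
\]
The Riemann--Hurwitz formula now gives the genus, and the values for $b\le2$ are immediate. Finally, the first sum is at most $b$, and the second is at most $\sum_{i<j}(n_i-1)(n_j-1)\le\binom b2$.
\end{proof}

\begin{proposition}\label{pairsbound}
Suppose that $e\le g$ and that $Z_u$ is irreducible. Then $g(Z_u)\ge\gamma(g)$, with equality exactly for the maps $u$ listed in Theorem \ref{thm2}.
\end{proposition}

\begin{proof}
By \eqref{excess} we have $\sum\binom{b_t}2\le\binom{\rho+1}2$, so
\[
g(Z_u)\ge\varphi(e):=(e-2)g+\binom{e-2}2-\binom{2e-g-1}2 .
\]
Here $\varphi(d)=\gamma(g)$, and $\varphi(e+1)-\varphi(e)=3g-3e-1$ is positive for $e<g$. So the inequality holds, and equality forces $e=d$. In that case $\rho=0$ if $g$ is even and $\rho=1$ if $g$ is odd. The cases of equality then follow from \eqref{excess} and the last part of Lemma \ref{pairsgenus}.
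\end{proof}

\subsection{Pencils of minimal degree}

\begin{proposition}\label{pairsexist}
If $u$ has degree $d$, then $T_u$ and $Z_u$ are irreducible. Such a map exists, and if $g$ is odd it can be chosen with two ramification points in one fibre.
\end{proposition}

\begin{proof}
Pencils of degree $d$ exist by \cite[Chapter VII]{ACGH}. The map $u$ does not factor non-trivially: an intermediate curve cannot be rational because $d$ is minimal, and cannot have positive genus because $\Jac(C)$ is simple. Its monodromy group is therefore primitive. It contains a transposition by \eqref{excess}, so it is $\mathfrak S_d$, and $T_u$ is irreducible.

Now let $g=2l+1$, so that $d=l+2$. Put $(n_1,\dots,n_l)=(2,2,1,\dots,1)$ and map $C^l$ to $C_d$ by $(x_i)\mapsto D=\sum n_ix_i$. The divisor $D$ moves in a pencil precisely when $H^0(K)\to H^0(K|_D)$ fails to be surjective. The Porteous class of this condition is
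\[
\frac{\theta^l}{l!}-\frac{\xi\,\theta^{l-1}}{(l-1)!},
\]
where $\theta$ is the pullback of the theta class \cite[Chapter VII, \S5]{ACGH}. By Poincar\'e's formula, the pullback of $\theta^j$ to $C^j$ under a weighted sum map has degree $j!\,g!/(g-j)!$ times the product of the squares of the weights. The degree of the Porteous class on $C^l$ is therefore
\[
16\,\frac{g!}{(g-l+1)!}\Bigl(g-l+1-\sum_i\frac1{n_i}\Bigr)=\frac{48\,g!}{(l+2)!}\neq0 .
\]
So some $D$ moves in a pencil, which is base point free because $d$ is minimal. By \eqref{excess} the fibre $D$ has $b_t\le2$. Hence the $x_i$ are distinct, and $x_1,x_2$ are two ramification points in one fibre.
\end{proof}

\section{Deformations of curves and induced bounds}\label{deform}

In this section $f:Z\to C_k$ is a moving family with $k\geq 2$.

\subsection{Schiffer variations}\label{schiffer}
Call $p\in C$ \emph{admissible} if $f^*X_p$ is reduced and every $D_z$ containing $p$ is reduced. All but finitely many points are admissible. At a reduced divisor $D=y_1+\dots+y_k$, local coordinates $t_i$ on $C$ centred at the $y_i$ give local coordinates on $C_k$. We write $\partial_{y_i}=\partial/\partial t_i$. These vectors form a basis of the tangent space at $D$.

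\begin{lemma}\label{normal}
For every admissible $p$ there is a meromorphic section $\nu_p$ of $f^*T_{C_k}/T_Z$ which is holomorphic away from $f^{-1}(X_p)$, and which near each point of $f^{-1}(X_p)$ has the form
\begin{equation}\label{pole}
\nu_p=t^{-1}\partial_p+(\text{holomorphic}),
\end{equation}
where $t$ is a local coordinate centred at $p$.
\end{lemma}

\begin{proof}
Let $C^\epsilon$ be obtained by gluing the trivial deformations of $C-\{p\}$ and of a disc around $p$ by the vector field $t^{-1}\partial/\partial t$. Extend $f$ as in Lemma \ref{general}(4). On an open set where $(C^\epsilon)_k$ is trivialized, the derivative of the extension with respect to $\epsilon$ is a holomorphic section of $f^*T_{C_k}/T_Z$.

The deformation $(C^\epsilon)_k$ is trivialized over $C_k-X_p=(C-\{p\})_k$, and this defines $\nu_p$. Near a reduced divisor containing $p$, the disc around $p$ gives a second trivialization. It differs from the first by the vector field $t^{-1}\partial_p$. After a change of sign if necessary, this gives \eqref{pole}.
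\end{proof}

\begin{lemma}\label{independent}
Let $0\le j\le k-2$, and suppose that $T_Z,\nu_{p_1},\dots,\nu_{p_j}$ span a subbundle $M\subset f^*T_{C_k}$ of rank $j+1$ over a Zariski open set $Z^0\neq\emptyset$. Then for all but finitely many $p$, the section $\nu_p$ does not lie in $M/T_Z$. If $f$ is transitive, then for all but finitely many $p$ one has $z\in Z^0$ and $\partial_p\notin M_z$ at every $z\in f^{-1}(X_p)$.
\end{lemma}

\begin{proof}
We may assume that $D_z$ is reduced for $z\in Z^0$. The set
\[
\Gamma^0=\{(z,y)\in\Gamma\ |\ z\in Z^0,\ \partial_y\notin M_z\}
\]
is Zariski open in $\Gamma$. It is non-empty, since the $\partial_y$ with $y\in D_z$ span a space of dimension $k>j+1$. Every component of $\Gamma$ dominates $C$, so for all but finitely many $p$ there is a point $(z,p)\in\Gamma^0$. By \eqref{pole}, the image of $\nu_p$ in $f^*T_{C_k}/M$ has a pole at $z$, and so is non-zero. If $\Gamma$ is irreducible then $\Gamma-\Gamma^0$ is finite, which gives the last claim.
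\end{proof}

\begin{proposition}\label{hyperbolic}
Every moving family satisfies
\[
2g(Z)-2\ge(2g-1-k)\,a-\delta\cdot Z .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{independent} we can choose $p_1,\dots,p_{k-1}$ successively so that
\[
df\wedge\nu_{p_1}\wedge\dots\wedge\nu_{p_{k-1}}
\]
is a non-zero meromorphic section of $K_Z\otimes f^*K_{C_k}^{-1}$. Its polar divisor is at most $\sum f^*X_{p_i}$. Hence $2g(Z)-2\ge\deg f^*K_{C_k}-(k-1)a$, and we conclude by \eqref{classes}.
\end{proof}

\subsection{The contribution of the diagonal}

\begin{proposition}\label{nef}
If $k\le g/20$, then the class $(2g-2)\xi-4\delta$ is nef on $C_k$.
\end{proposition}

\begin{proof}
Ampleness is an open condition, so a class which is nef for one curve of genus $g$ is nef for a very general one. Let $S$ be a K3 surface with $\Pic(S)=\Z L$, where $L$ is ample and $L^2=2g-2$, and let $C'\in|L|$ be smooth. By \cite{La}, every line bundle on $C'$ satisfies $h^0h^1\le g$.

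Put $s=\lfloor g/4\rfloor$. By the existence theorem for special divisors, $C'$ carries a line bundle $A$ of degree $g+3-s$ with $h^0(A)\ge4$. Since $4(s+1)>g$, it has $h^0(A)=4$ and $h^1(A)=s$, and it is base point free. The kernel
\[
F=\ker\bigl(H^0(A)\otimes\CO_S\to A\bigr)
\]
is a vector bundle with Mukai vector $(4,-L,s)$ and $H^0(F)=0$. Every non-zero subsheaf $F'\subset F$ has $c_1(F')=mL$ with $m<0$. Indeed, some projection from $F'\subset\CO_S^4$ to a trivial bundle of the same rank is injective, so $m\le0$. If $m=0$, then the double dual of $F'$ is trivial, and $F$ would have a section.

We claim that $\Ext^1(\CI_D,F)=0$ for every subscheme $D\subset S$ of length $k$. Suppose that
\[
0\to F\to G\to\CI_D\to0
\]
is a non-split extension. A non-zero subsheaf of $G$ with $c_1=mL$ and $m\ge0$ would meet $F$ trivially, and would map isomorphically onto an ideal $\CI'\subset\CI_D$ of finite colength. The extension would then split over $\CI'$. This is impossible: since $F$ is locally free, $\Ext^1(\CI_D/\CI',F)=0$, so the map $\Ext^1(\CI_D,F)\to\Ext^1(\CI',F)$ is injective.

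As $c_1(G)=-L$, it follows that $G$ is slope stable, and hence simple. Its Mukai vector $(5,-L,s+1-k)$ therefore has square at least $-2$ (see \cite{Mu}), which says that $5(s+1-k)\le g$. This gives $k>g/20$, a contradiction, and the claim follows.

By Serre duality $H^1(F^*\otimes\CI_D)=0$. Thus, for $V=F^*|_{C'}$, the bundle $V^{[k]}$ is globally generated. Since $V$ has rank $4$ and degree $2g-2$, the proposition follows from \eqref{classes}.
\end{proof}

Propositions \ref{hyperbolic} and \ref{nef} together give:

\begin{corollary}\label{combined}
If $k\le g/20$, every moving family satisfies $2g(Z)-2\ge\frac12(3g-1-2k)\,a$.
\end{corollary}

\section{The symmetric square and the genus gap}\label{square}

In this section we prove Theorem \ref{thm2}. Let $Z\subset C_2$ be as in that theorem, so that its normalization is a moving family. We assume that $g(Z)\le\gamma(g)$. By \eqref{gamma}, this implies
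\begin{equation}\label{small}
g(Z)<\tfrac58g^2-g+1 .
\end{equation}

\subsection{The reduction to pencils}
The preimage $T\subset C\times C$ of $Z$ is a reduced symmetric curve which contains neither the diagonal nor a fibre of either projection. By Lemma \ref{general}(2) and symmetry,
\[
\CO(T)\cong(A\boxtimes A)(-v\Delta)
\]
for a line bundle $A$ and an integer $v$, the \emph{valence} of $T$. Then $a=\deg A-v$ and $\delta\cdot Z=\frac12\,T\cdot\Delta=a+vg$. Proposition \ref{hyperbolic} becomes
\begin{equation}\label{valence}
2g(Z)-2\ge(2g-4)\,a-vg .
\end{equation}

\begin{lemma}\label{pencil}
One has $a<2g/3$, and
\[
T+v\Delta=\{(x,y)\ |\ u(y)=\iota(u(x))\}
\]
for a map $u:C\to\PP^1$ of degree $a+v$ and an automorphism $\iota$ of $\PP^1$ with $\iota^2=1$.
\end{lemma}

\begin{proof}
If $v<0$, then $T\cdot\Delta\ge0$ gives $a\ge g$, and \eqref{valence} contradicts \eqref{small}. So $v\ge0$, and $T+v\Delta$ is the zero divisor of a symmetric or skew tensor $\tau\in H^0(A)\otimes H^0(A)$. Let $r+1$ be its rank, so that $\tau$ is a non-degenerate element of $\Lambda\otimes\Lambda$ for a subspace $\Lambda\subset H^0(A)$ of dimension $r+1$. Since $T$ is non-empty and contains no fibre, $\Lambda$ is base point free and $r\ge1$.

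For general $x$, the section $\tau(x,\cdot)\in\Lambda$ vanishes to order exactly $v$ at $x$. The vanishing sequence of $\Lambda$ at a general point is $0,1,\dots,r$, so $v\le r$. Lemma \ref{general}(1) then gives
\begin{equation}\label{BNa}
a=\deg A-v\ge\frac{rg}{r+1}\ge\frac{vg}{v+1}.
\end{equation}
Suppose that $a\ge2g/3$. There are three cases:
\begin{itemize}
\item if $v\le2$, then \eqref{valence} gives $2g(Z)-2\ge\frac43g^2-\frac{14}3g$;
\item if $3\le v\le6$, then $a\ge3g/4$, and \eqref{valence} gives $2g(Z)-2\ge\frac32g^2-9g$;
\item if $v\ge7$, then $a\ge7g/8$, and Corollary \ref{combined} gives $2g(Z)-2\ge\frac{21}{16}g^2-\frac{35}{16}g$.
\end{itemize}
For $g\ge60$ each of these exceeds $\frac54g^2$, contrary to \eqref{small}. Hence $a<2g/3$, and $r=1$ by \eqref{BNa}. The pencil $\Lambda$ defines $u$, and $\tau$ defines the graph of an automorphism $\iota$ of $\PP^1$. This graph is symmetric, so $\iota^2=1$.
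\end{proof}

\subsection{Twisted fibre products}

\begin{lemma}\label{twisted}
The automorphism $\iota$ in Lemma \ref{pencil} is the identity.
\end{lemma}

\begin{proof}
Suppose not. Then $v=0$, and the degree $e=a$ of $u$ satisfies $g/2<e<2g/3$. We have $Z^2=e^2$ and $K_{C_2}\cdot Z=(2g-3)e$, so
\[
p_a(Z)=1+\tfrac12e(e+2g-3).
\]
Let $\widetilde\CO_T$ be the integral closure of $\CO_T$. The difference $p_a(Z)-g(Z)$ is the dimension of the invariant part of $H^0(\widetilde\CO_T/\CO_T)$ under the exchange of factors. It is thus at most the sum of the delta invariants of $T$.

If $u$ has multiplicities $m$ and $n$ at $x$ and $y$, then near $(x,y)\in T$ the curve $T$ has equation $s^m=t^n$. Its delta invariant there is
\[
\tfrac12\bigl((m-1)(n-1)+\gcd(m,n)-1\bigr)\le(m-1)(n-1).
\]
With the notation of Section \ref{pairs}, we obtain $p_a(Z)-g(Z)\le\sum_tb_tb_{\iota(t)}$.

Give each orbit of $\iota$ which meets the branch locus a weight $c$, equal to $b_t+b_{\iota(t)}-1$ if the orbit has length two and to $b_t$ if $t$ is fixed. The orbit contributes at most $2c^2$ to $\sum_tb_tb_{\iota(t)}$. By Lemma \ref{general}(3), the weights add up to at most $(2g-2+2e)-(3g-2)=2e-g$. Therefore
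\[
g(Z)\ge1+\tfrac12e(e+2g-3)-2(2e-g)^2 .
\]
The right-hand side is concave in $e$. It equals $\frac58g^2-\frac34g+1$ at $e=g/2$, and $\frac23g^2-g+1$ at $e=2g/3$. This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{pencil} and \ref{twisted}, a curve with $g(Z)\le\gamma(g)$ is the curve of pairs of a map of degree $a+1\le g$. Proposition \ref{pairsbound} gives the inequality and the cases of equality. Proposition \ref{pairsexist} shows that the curves listed are irreducible and that they exist.
\end{proof}

\section{Higher symmetric products and the genus gap}\label{higher}

In this section $g\ge10^4$ and $3\le k\le g/25$, and $f:Z\to C_k$ is a transitive family which is birational onto its image. We shall show that its genus is larger than $\gamma(g)$. In view of Corollary \ref{combined}, what is needed is a lower bound for $a$.

For general $x\in C$, the set $f^{-1}(X_x)$ consists of $a$ points $z_1,\dots,z_a$. The divisors $D_i=D_{z_i}$ are reduced and pairwise distinct, and we treat them as $k$-element subsets of $C$ containing $x$.

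\subsection{The residue relation}

\begin{definition}
A \emph{transversal} is a subset $B\subset(D_2\cup\dots\cup D_a)- D_1$ with at most $a-1$ elements which meets each of $D_2,\dots,D_a$.
\end{definition}

\begin{lemma}\label{residue}
Suppose that $a\le g-2k$. There are infinitely many $x\in C$ such that, for every transversal $B$, the set $B\cup D_1$ is linearly dependent.
\end{lemma}

\begin{proof}
Choose $P=(p_1,\dots,p_{k-2})$ and then $x$ by successive applications of Lemma \ref{independent}. The last assertion of that lemma and \eqref{pole} show that
\[
\sigma=df\wedge\nu_{p_1}\wedge\dots\wedge\nu_{p_{k-2}}\wedge\nu_x
\]
has a pole of order exactly one at each $z_i$.

Only finitely many points are excluded at each step, so the possible choices of $(P,x)$ are Zariski dense in $C^{k-1}$. We may therefore require $x$ to avoid any given finite set. We may also require that every independent subset of $\bigcup D_i$ with at most $g-k+2$ elements stays independent when $P$ is added. Indeed, this last condition is constructible, and holds for general $P$ when $x$ is fixed.

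Let $\omega_1,\dots,\omega_k$ be holomorphic differentials on $C$ vanishing on $P$. They induce $1$-forms on $C_k$, whose exterior product is a section $\Omega$ of $K_{C_k}$. At a reduced divisor $D$ its value is $\det(\omega_j(y))_{j,\,y\in D}$, so $\Omega$ vanishes along each $X_{p_i}$. Hence $\sigma\cdot f^*\Omega$ is a meromorphic differential on $Z$ with at most simple poles at $z_1,\dots,z_a$ and no other poles. The residue theorem gives
\begin{equation}\label{CB}
\sum_{i=1}^a\lambda_i\det\bigl(\omega_j(y)\bigr)_{j,\ y\in D_i}=0,
\end{equation}
where the $\lambda_i$ are non-zero and do not depend on the $\omega_j$.

Now suppose that $B\cup D_1$ is independent for some transversal $B$. It has fewer than $g-k$ elements, so $B\cup D_1\cup P$ is independent. We can then choose $\omega_1,\dots,\omega_k$ vanishing on $B\cup P$ and restricting to a basis of $K|_{D_1}$. The first term of \eqref{CB} is non-zero. The others vanish because $B$ meets each of $D_2,\dots,D_a$. This is a contradiction.
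\end{proof}

\subsection{Neighbouring divisors}
We call $D_i$ a \emph{neighbour} of $D_1$ if $D_i- D_1$ is a single point. A transversal is forced to contain this point, so we need to know that there are few neighbours. It is here that the assumption $k\ge3$ is used.

\begin{lemma}\label{neighbours}
For general $x$, the number $N$ of neighbours of $D_1$ among $D_2,\dots,D_a$ is at most $\max(k-1,4\sqrt a)$.
\end{lemma}

\begin{proof}
For $(z,y)\in\Gamma$, count the points $z'\in Z$ with $D_z-y\le D_{z'}$. Since $\Gamma$ is irreducible, this number takes a constant value $s$ outside a finite set. For general $x$, it follows that for each $i$ and each $y\in D_i-\{x\}$, exactly $s$ of the divisors $D_1,\dots,D_a$ contain $D_i-\{y\}$. In particular $N=(k-1)(s-1)$, and we are done if $s\le2$.

Let $s\ge3$. Start from a neighbour $D_1-y+y'$, and choose a point $w\in D_1-\{x,y\}$. There are $s-1$ ways to replace $w$ by another point $w'$ so as to obtain one of the $D_i$, and in at least $s-2$ of them $w'\neq y$. The resulting divisor $D_1-y-w+y'+w'$ has two points outside $D_1$, and arises in at most four ways. Hence
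\[
a\ge\tfrac14N(k-2)(s-2)\ge\tfrac1{16}N^2,
\]
because $k-2\ge(k-1)/2$ and $s-2\ge(s-1)/2$.
\end{proof}

\subsection{The exchange argument}

\begin{proposition}\label{degree}
One has $a>0.87\,g$.
\end{proposition}

\begin{proof}
Suppose that $a\le0.87\,g$, and choose $x$ as in Lemmas \ref{residue} and \ref{neighbours}. Since $g\ge10^4$, both $k$ and $N$ are at most $0.04\,g$.

For $i=2,\dots,a$ choose $b_i\in D_i- D_1$ in such a way that the transversal $B=\{b_2,\dots,b_a\}$ has as few elements as possible. Call $i$ \emph{solitary} if $b_j\ne b_i$ for all $j\ne i$. By minimality, if $i$ is solitary then $b_i$ is the only point of $B$ in $D_i$. Let $I$ be the set of solitary $i$ for which $D_i$ is not a neighbour. For $i\in I$ we can choose
\[
b_i'\in D_i-(D_1\cup B).
\]
For every subset $J\subset I$, the set
\[
B_J=\bigl(B-\{b_i\ |\ i\in J\}\bigr)\cup\{b_i'\ |\ i\in J\}
\]
is again a transversal.

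Let $N'\le N$ be the number of solitary indices outside $I$. At most $(a-1-N')/2$ points of $B$ come from non-solitary indices. So, if $|J|\le10$, the number of points of $B_J\cup D_1$ which are not of the form $b_i$ with $i\in I$ is at most
\[
k+|J|+\tfrac12(a-1+N)\le0.495\,g+10<d .
\]
By Lemma \ref{residue} there is a non-zero relation among the points of $B_J\cup D_1$, and by Lemma \ref{general}(1) it involves at least $d$ of them. It therefore involves some $b_i$ with $i\in I- J$.

Starting from $J=\emptyset$ and adding one index at a time, we obtain $i_1,\dots,i_{11}\in I$ and relations $R_1,\dots,R_{11}$. The relation $R_j$ involves $b_{i_j}$, and no later relation does. Hence the $R_j$ are linearly independent. They are all supported on
\[
W=D_1\cup B\cup\{b'_{i_1},\dots,b'_{i_{10}}\},
\]
which has at most $k+a+9$ points. Therefore
\[
h^0(W)\ge12\qquad\text{and}\qquad h^1(W)\ge g-(k+a-2)>0.09\,g .
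\]
The product exceeds $g$, which contradicts Lemma \ref{general}(1).
\end{proof}

\begin{proposition}\label{highgenus}
One has $g(Z)>\frac58g^2>\gamma(g)$.
\end{proposition}

\begin{proof}
By Corollary \ref{combined} and Proposition \ref{degree},
\[
2g(Z)-2\ge(1.46\,g-0.5)(0.87\,g)=1.2702\,g^2-0.435\,g>\tfrac54g^2 .\qedhere
\]
\end{proof}

\section{Curves in Jacobians and points over function fields}\label{jacobians}

So far we have considered reduced families without base points. We now pass to arbitrary families by splitting the incidence divisor into its components. Throughout this section $g\ge10^4$.

\subsection{Arbitrary curves on symmetric products}

\begin{proposition}\label{correspondence}
Let $Z$ be a smooth connected projective curve. Suppose that either
\begin{itemize}
\item $Z\times C$ contains an irreducible curve of degree $k$ over $Z$, with $2\le k\le g/25$; or
\item there are two distinct non-constant maps $Z\to C$.
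\end{itemize}
Then $g(Z)\ge\gamma(g)$. If equality holds, then $Z$ is the normalization of one of the curves $Z_u$ in Theorem \ref{thm2}.
\end{proposition}

\begin{proof}
In the first case the curve dominates $C$, since $k\ge2$, and so defines a transitive family $Z\to C_k$. In the second case the sum of the two maps is a moving family $Z\to C_2$, and we put $k=2$. Let $Z'$ be the normalization of the image. It is again a moving family, transitive in the first case, and $g(Z)\ge g(Z')$.

If $k\ge3$, then $g(Z')>\gamma(g)$ by Proposition \ref{highgenus}. If $k=2$, then Theorem \ref{thm2} applies to the image of $Z'$. Finally, if $g(Z)=g(Z')=\gamma(g)$, then $Z\to Z'$ is an isomorphism by Riemann--Hurwitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmk}]
Let $\widetilde Z$ be the normalization of $Z$, and write its incidence divisor as
\[
\Gamma=m_1\Gamma_1+\dots+m_l\Gamma_l+\widetilde Z\times E,
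\]
where the $\Gamma_i$ are distinct irreducible curves dominating $C$. Since $Z$ is a curve, $l\ge1$. If some $\Gamma_i$ has degree at least two over $\widetilde Z$, or if $l\ge2$, then Proposition \ref{correspondence} applies. Otherwise $l=1$ and $\Gamma_1$ is the graph of a non-constant map $\widetilde Z\to C$, so that $Z=\{m_1x+E\ |\ x\in C\}$. The bound is attained by $Z_u+E$, for $u$ as in Theorem \ref{thm2} and any $E\in C_{k-2}$.
\end{proof}

\subsection{Difference varieties}
The signs of the $m_i$ play no part in the last argument, so it also applies to difference varieties in the Jacobian.

\begin{corollary}
Let $k,l\le g/25$ with $k+l\geq 1$. Every irreducible curve on $C_k-C_l\subset\Pic^{k-l}(C)$ is either a translate of the image of $C$ under $x\mapsto\CO(mx)$, for some $m\ne0$, or has geometric genus at least $\gamma(g)$.
\end{corollary}

\begin{proof}
Every point of $C_k-C_l$ is the class of $D-D'$ for effective divisors $D,D'$ with disjoint supports and degrees at most $k$ and $l$. This representation is unique, because $k+l<d$. Hence on the normalization $\widetilde Z$ of the curve, the divisors $D$ and $D'$ are given by maps to symmetric products of $C$. If $g(\widetilde Z)<\gamma(g)$, then Proposition \ref{correspondence} shows that every non-constant component of the two incidence divisors is the graph of one and the same map $\widetilde Z\to C$.
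\end{proof}

\subsection{Points of low degree}
The closed points of degree $k$ on $C$ over the function field $\C(Z)$ are the irreducible curves in $Z\times C$ of degree $k$ over $Z$. Proposition \ref{correspondence} can thus be restated as follows.

\begin{corollary}\label{points}
Let $F$ be the function field of a complex curve of genus less than $\gamma(g)$. Then $C_F$ has at most one non-constant rational point, and no closed point of degree $k$ with $2\le k\le g/25$.
\end{corollary}

\begin{remark}
The bound on the genus in Corollary \ref{points} is sharp. For $u$ as in Theorem \ref{thm2}, the curve $T_u$ is irreducible, and so defines a quadratic point of $C$ over the field $\C(Z_u)$, which has genus $\gamma(g)$.
\end{remark}

\end{document}
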